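\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbR}{\mathbf{R}}
\newcommand{\anchor}{\ooalign{\hfil$\mid$\hfil\cr\raisebox{-.8ex}{$\smile$}\cr}}
\newcommand{\nanchor}{\ooalign{\hfil$\nmid$\hfil\cr\raisebox{-.8ex}{$\smile$}\cr}}
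\newcommand{\ind}{\mathrel{\anchor}}
\newcommand{\nind}{\mathrel{\nanchor}}

\title{Binary homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koponen proved that a binary simple homogeneous structure is coordinatized by its $\es$-definable equivalence relations and that these determine dividing. We prove this for all binary homogeneous structures, with thorn-forking in place of dividing. We also prove it for binary supersimple theories of finite rank in an infinite vocabulary. In arity three it fails for primitive simple homogeneous structures of every finite SU-rank above one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This article examines which hypotheses are needed for Koponen's description \cite{Kop} of binary simple homogeneous structures by equivalence relations. We begin with terminology and background.

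A countably infinite structure in a finite relational vocabulary is {\em homogeneous} if each of its finite partial isomorphisms is the restriction of an automorphism. It is {\em binary} if all its relation symbols have arity at most 2, and {\em ternary} if they have arity at most 3. It is {\em primitive} if equality and the universal relation are its only $\es$-definable equivalence relations. A complete theory is {\em binary} if it eliminates quantifiers in a possibly infinite vocabulary of unary and binary relation symbols.

Koponen showed that a binary simple homogeneous structure has finite SU-rank \cite{Kop16}, and that the rank is 1 in the primitive case \cite{Kop17}. By the main theorem of \cite{Kop}, every element of such a structure is analysed in steps of rank 1 by a chain of $\es$-definable equivalence relations, and every instance of dividing is witnessed by a class of a $\es$-definable equivalence relation. The proof makes repeated use of the independence theorem.

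Later work has removed hypotheses from the results on which that theorem is built. Baldwin, Freitag and Mutchnik \cite{BFM} proved that simple homogeneous structures of any arity have finite rank and are 1-based. Simon \cite{Sim} proved that all binary homogeneous structures have finite thorn-rank. Onshuus and Simon \cite{OS} proved that rosy homogeneous structures with NIP are modular and are coordinatized by imaginaries of rank 1. In these results a coordinate of an element $a$ is only algebraic over $a$. Koponen's theorem says that it can be taken to be the class of $a$ under an equivalence relation on the structure itself. We show that this stronger conclusion holds in every binary homogeneous structure.

Below, $\rk$ is thorn-rank and $\ind$ is thorn-independence. In a simple homogeneous structure these are SU-rank and nondividing. Algebraic closure is taken in $\mcM\meq$, and $a_R$ is the $R$-class of $a$ viewed as an imaginary.

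\medskip
\noindent
{\bf Main results} (Theorems~\ref{main}, \ref{infinite} and~\ref{ternary}).
{\em Let $\mcM$ be any binary homogeneous structure, and write $\mbR$ for the set of $\es$-definable equivalence relations on $M$. Let $a \in M$.
\begin{itemize}
\item[(a)] {\rm Coordinatization:} If $\rk(a) = k$, then there are $R_1 \supseteq \ldots \supseteq R_k$ in $\mbR$, determined by $\tp(a)$, with $\rk(a/a_{R_i}) = k-i$ for all $i$.

\item[(b)] {\rm Dependence:} For $\bar{b}, \bar{c} \in M\meq$, we have $a \nind_{\bar{c}} \bar{b}$ if and only if $a_R \in \acl(\bar{b}) \setminus \acl(\bar{c})$ for some $R \in \mbR$.

\item[(c)] {\rm The symmetric case:} If $b \in M$, $\tp(a,b) = \tp(b,a)$ and $a \nind_{\bar{c}} b$, then the relation $R$ in~(b) can be chosen so that $R(a,b)$.

\item[(d)] {\rm Imaginaries:} The algebraically closed subsets of $\acl(a)$ are exactly the sets $\acl(a_R)$ with $R \in \mbR$, and they form a distributive lattice. For every $\bar{d} \in M\meq$ there is $R \in \mbR$ with $a_R \in \acl(\bar{d})$ and $a \ind_{a_R} \bar{d}$. Every imaginary is interalgebraic with a finite tuple of classes of relations in $\mbR$.
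\end{itemize}
Concerning the other two hypotheses of \cite{Kop}:
\begin{itemize}
\item[(e)] {\rm Infinite vocabularies:} Parts (a), (b) and (d) hold in every binary supersimple theory of finite SU-rank. Part (b) holds in every binary simple 1-based theory.

\item[(f)] {\rm Arity three:} For every $k \geq 2$ there is a primitive ternary simple homogeneous structure of SU-rank $k$ in which $\acl(\es) = \dcl(\es)$. The stabilizer of an element can be made to act on its $k$ coordinates as any given transitive group.
\end{itemize}}

\medskip
\noindent
Parts (a)--(d) contain parts (a), (b), (c) and (d)(i) of the main results of \cite{Kop}. The remaining part (d)(ii) of \cite{Kop} is an instance of the independence theorem, and it is false without simplicity. Indeed, in $(\mathbb{Q},<)$ the conditions $x<c$ and $x>d$ are incompatible when $c<d$.

Removing simplicity and allowing an infinite vocabulary cannot be done at the same time, even in finite rank (Section~\ref{other examples}). For comparison with (f), the usual primitive example of rank $k$ consists of the $k$-subsets of an infinite set. It needs relations of arity $2+\lfloor \log_2 k \rfloor$ \cite{CMS}, so it is ternary only for $k \leq 3$. By (f), no version of (a) with steps of bounded rank holds in arity three, even if $\acl(\es)$ is named.

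The article is organized as follows. Section~\ref{Preliminaries} collects the facts that we quote. Section~\ref{Distributivity} shows that algebraically closed sets form a distributive lattice in the theories considered. Section~\ref{Technical} contains the central argument, which replaces Section~4 of \cite{Kop} and uses nothing but binarity and distributivity. Parts (a)--(e) are derived in Section~\ref{Equivalence}, and the examples are in Section~\ref{Examples}.

\section{Preliminaries}\label{Preliminaries}

\subsection{Notation and terminology}

In Sections~\ref{Preliminaries}--\ref{Equivalence}, $T$ is a complete theory and we work in $\mcM\meq$, where $\mcM$ is a monster model of $T$. If $T$ is $\omega$-categorical, then statements about finite tuples transfer to its countable model. Elements of $M$ are called {\em real}. A finite tuple of imaginaries is regarded as one imaginary. We write $a \equiv_B b$ for $\tp(a/B) = \tp(b/B)$, and $AB$ for $A \cup B$.

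A small set $X$ is {\em closed} if $X = \acl(X)$. The closed sets form a lattice, with meet $X \cap Y$ and join $\acl(XY)$. We call $T$ {\em distributive} if this lattice is distributive. The following form of Neumann's lemma holds in every theory \cite{Adl, CH}.

\begin{fact}\label{separation}
For every $a$ and all small $B$ and $C$ there is $a' \equiv_{\acl(C)} a$ such that $\acl(a'C) \cap \acl(BC) = \acl(C)$.
\end{fact}

\subsection{Rank}

Suppose that $T$ is $\omega$-categorical. A definable set $D$ has rank at least 1 if it is infinite. It has rank at least $n+1$ if there are definable maps $\pi : D_1 \to D$ and $f : D_1 \to D_2$ in $\mcM\meq$ such that $\pi$ is finite-to-one, $D_2$ is infinite and all fibres of $f$ have rank at least $n$. For finite $B$, $\rk(a/B)$ is the rank of the set of realizations of $\tp(a/B)$. This is the thorn-rank \cite[Section~2]{Sim}. When it is finite, $a \ind_B b$ means that $\rk(a/bB) = \rk(a/B)$. If $T$ is also simple, then it eliminates hyperimaginaries \cite[Corollary~6.1.11]{Wag}, so thorn-forking is forking \cite{EO}.

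\begin{fact}[{\cite[Lemma~7.1]{Sim}}]\label{finite rank}
Every binary homogeneous structure has finite rank.
\end{fact}

\begin{fact}\label{rank}
Let $T$ be $\omega$-categorical of finite rank, and let $B$ be finite.
\begin{itemize}
\item[(i)] $\rk(a/bB) \leq \rk(a/B)$, and $\rk(a/B) = 0$ if and only if $a \in \acl(B)$.
\item[(ii)] $\rk(ab/B) = \rk(a/bB) + \rk(b/B)$.
\item[(iii)] {\rm (Extension)} For all $a$ and $b$ there is $a' \equiv_B a$ with $a' \ind_B b$.
\item[(iv)] If $a \notin \acl(B)$, then there are a finite $C \supseteq B$ and $c \in \acl(aC)$ such that $a \ind_B C$ and $\rk(c/C) = 1$.
\end{itemize}
\end{fact}

\noindent
Parts (i)--(iii) are in \cite[Section~2]{Sim}. They give symmetry and transitivity of $\ind$. For (iv), let $\rk(a/B) = n+1$. If $n = 0$, take $C = B$ and $c = a$. Otherwise take $\pi$ and $f$ as in the definition, defined over a finite $C \supseteq B$. Pick $c \in D_2 \setminus \acl(C)$ and $d \in f^{-1}(c)$ with $\rk(d/cC) \geq n$. After applying an automorphism over $B$ we have $\pi(d) = a$. Then $c \in \acl(aC)$ and
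\[
n+1 \ \geq \ \rk(a/C) \ = \ \rk(d/cC) + \rk(c/C) \ \geq \ n+1,
\]
which gives (iv).

\subsection{Simple theories}

In a simple theory $\ind$ denotes nondividing. We call a simple theory {\em 1-based} if $X \ind_{X \cap Y} Y$ for all closed $X, Y \subseteq M\meq$. This is the usual notion when hyperimaginaries are eliminated, as they are in supersimple theories \cite{BPW}. We use the following consequence of \cite[Corollary~4.7]{HKP}.

\begin{fact}\label{HKP}
A supersimple theory of finite SU-rank is 1-based if all its types of SU-rank 1 have trivial pregeometry.
\end{fact}

\subsection{Ramsey theory}

Fix $r \geq 2$, and let $\Pi$ be the finite set of order types of $r$-tuples from a linear order, with repetitions allowed. Let $Z_1, \ldots, Z_n$ be linear orders. The {\em pattern} of an $r$-tuple from $Z_1 \times \ldots \times Z_n$ is the word in $\Pi^n$ whose $i$th letter is the order type of the $i$th coordinates. Applying the product Ramsey theorem \cite[Section~5.1]{GRS} once for each pattern gives:

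\begin{fact}\label{product}
Given $n$, $N$ and $L$, let $Z_1, \ldots, Z_n$ be large enough. For every $N$-colouring of the $r$-tuples from $\prod_i Z_i$ there are $L$-element sets $Z'_i \subseteq Z_i$ such that the colour of an $r$-tuple from $\prod_i Z'_i$ depends only on its pattern.
\end{fact}

\noindent
The {\em reduction} of a word is obtained by keeping only the first occurrence of each letter.

\begin{fact}\label{GR}
For all $m$ and $N$ there is $n$ with the following property. For every $N$-colouring $\chi$ of $\Pi^n$ there is a surjection $s : \{1, \ldots, n\} \to \{1, \ldots, m\}$ such that $\chi(\pi_{s(1)} \ldots \pi_{s(n)})$ depends only on the reduction of $\pi_1 \ldots \pi_m \in \Pi^m$.
\end{fact}

\noindent
This follows from the Graham--Rothschild theorem \cite{GR}: if $l \leq m$, $n$ is large and the partitions of $\{1, \ldots, n\}$ into $l$ parts are coloured with a given number of colours, then some partition into $m$ parts has all its coarsenings into $l$ parts of one colour. A word with $l$ distinct letters is determined by its reduction and by the partition of its positions according to their letters. Colour a partition by listing the values of $\chi$ for all possible reductions. Apply the theorem successively for each $l \leq m$, and number the resulting $m$ parts in the order of their least elements.

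\section{Distributivity}\label{Distributivity}

\noindent
This section takes the place of the coordinatization of \cite{Djo} which is used in \cite{Kop}.

\subsection{Homogeneous structures}

In this subsection $T$ is the theory of a homogeneous structure of finite rank whose relation symbols have arity at most $r$, where $r \geq 2$. The sets $B$ and $C$ are finite. Our aim is:

\begin{prop}\label{distributive}
$T$ is distributive, and for all $a$, $b$ and $B$,
\begin{equation}\label{criterion}
a \ind_B b \ \Longleftrightarrow \ \acl(a) \cap \acl(b) \subseteq \acl(B).
\end{equation}
\end{prop}

\noindent
For the simple case see \cite[Section~3]{Kop} and \cite{BFM}, and for the NIP case see \cite[Section~4]{OS}. As in \cite{CHL, OS}, we begin with rank 1. The idea of playing a Ramsey theorem against homogeneity is taken from Macpherson \cite{Mac}.

\begin{defin}
A {\em triangle} over $B$ is a triple of elements, each of rank 1 over $B$, which is pairwise independent over $B$ and has rank 2 over $B$.
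\end{defin}

\begin{lem}\label{no triangles}
There are no triangles.
\end{lem}

\begin{proof}
Suppose that $x$ belongs to a triangle over $B$, and let $\bar{b}$ enumerate $B$. Choose a real tuple $\bar{a}$ and a $\es$-definable function $f$ with $f(\bar{a}) = (x, \bar{b})$. Let $N$ be the number of types of real tuples of length $r|\bar{a}|$. Let $n$ be given by Fact~\ref{GR} for $N$ and $m = r+1$. Put $K = n+1$, and order $W = \{1, \ldots, K\}^r$ lexicographically.

\smallskip
{\em Step 1. There are $z_1, \ldots, z_n$, independent and of rank 1 over $B$, such that $x$ is algebraic over $Bz_1 \ldots z_n$ but not over $B$ together with a proper subset of the $z_i$.}

We use induction on the length, requiring also that the last element belongs to a triangle over $B$. Length 2 is given. Suppose that $z_1, \ldots, z_t$ have been found. Let $(z_t, u, v)$ be a triangle over $B$. By extension we may assume that $uv \ind_{Bz_t} z_1 \ldots z_t$. We claim that $z_1, \ldots, z_{t-1}, u, v$ is as required.

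This tuple has rank $t+1$ over $B$, and its closure over $B$ contains $z_t$ and hence $x$. Each of $u$ and $v$ is independent from $z_1 \ldots z_t x$ over $B$. So $x$ is algebraic over neither $Bz_1 \ldots z_{t-1}u$ nor $Bz_1 \ldots z_{t-1}v$. If $i<t$, then $uv$ is independent from $x$ over $B \cup \{z_j : j \leq t, \ j \neq i\}$, so $z_i$ cannot be omitted either.

\smallskip
{\em Step 2. An array.}
For $i = 1, \ldots, n$ in turn, let $Z_i$ be a large finite set of realizations of $\tp(z_i / BZ_1 \ldots Z_{i-1} z_{i+1} \ldots z_n)$ which is independent over these parameters. Then $\bigcup_i Z_i$ is independent over $B$, and every tuple in $\prod_i Z_i$ realizes $\tp(z_1 \ldots z_n/B)$. Extend each such tuple to a realization of $\tp(z_1 \ldots z_n \bar{a}/B)$, order the sets $Z_i$, and apply Fact~\ref{product} with $L = |W|$.

We obtain elements $z_{i,u}$ ($i \leq n$, $u \in W$), independent over $B$, and real tuples $\bar{a}_w$ ($w \in W^n$) such that
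\[
z_{1,w_1} \ldots z_{n,w_n} \bar{a}_w \ \equiv_B \ z_1 \ldots z_n \bar{a}.
\]
Moreover, $\tp(\bar{a}_{w^1}, \ldots, \bar{a}_{w^r})$ is a function $\chi$ of the pattern of $(w^1, \ldots, w^r)$. Write $f(\bar{a}_w) = (x_w, \bar{b})$. Then $x_w \in \acl(Bz_{1,w_1} \ldots z_{n,w_n})$. By Step~1 and independence, for every $i$,
\begin{equation}\label{essential}
x_w \notin \acl\big(B \cup \{z_{j,u} : (j,u) \neq (i,w_i)\}\big).
\end{equation}

\smallskip
{\em Step 3. Two families with the same type.}
Let $s$ be given by Fact~\ref{GR} for $\chi$. For $j \leq r$, let $\varphi_j : W \to W$ replace the $j$th entry by 1. For $u \in W$ define $\alpha(u), \beta(u) \in W^n$ by
\begin{align*}
&\alpha(u)_i = \beta(u)_i = \varphi_{s(i)}(u) && \text{if } s(i) \leq r, \\
&\alpha(u)_i = \varphi_1(u), \quad \beta(u)_i = u && \text{if } s(i) = r+1.
\end{align*}
Let $u^1 < \ldots < u^r$ in $W$. Let $\pi_0$ be the order type of this tuple, and let $\pi_j$ be the order type of its image under $\varphi_j$. Each of the $r-1$ pairs $u^t, u^{t+1}$ has a first position of difference. Some $j \leq r$ is none of these positions, and for this $j$ we have $\pi_j = \pi_0$. Hence the words $\pi_1 \ldots \pi_r \pi_1$ and $\pi_1 \ldots \pi_r \pi_0$ have the same reduction. By the choice of $s$,
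\[
\bar{a}_{\alpha(u^1)} \ldots \bar{a}_{\alpha(u^r)} \ \equiv \ \bar{a}_{\beta(u^1)} \ldots \bar{a}_{\beta(u^r)}.
\]
Since $T$ eliminates quantifiers in arity $r$, we get $(\bar{a}_{\alpha(u)})_{u \in W} \equiv (\bar{a}_{\beta(u)})_{u \in W}$. Therefore $(x_{\alpha(u)})_{u \in W} \equiv_B (x_{\beta(u)})_{u \in W}$.

Each $\varphi_j$ takes $K^{r-1}$ values, so the first of these families has rank at most $nK^{r-1} < K^r$ over $B$. For the second, pick $i$ with $s(i) = r+1$. The entries $\beta(u)_i$, $u \in W$, are distinct. So by~\eqref{essential} no $x_{\beta(u)}$ is algebraic over $B$ and the others. The second family thus has rank at least $K^r$ over $B$, a contradiction.
\end{proof}

Define
\[
\delta(a,b/B) \ = \ \rk(a/B) - \rk(a/bB) \ = \ \rk(a/B) + \rk(b/B) - \rk(ab/B).
\]
This is nonnegative and symmetric in $a$ and $b$, and
\begin{equation}\label{chain}
\delta(a,bc/B) \ = \ \delta(a,c/B) + \delta(a,b/cB).
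\end{equation}
The next lemma is a quantitative form of what Goode \cite{Goode} calls perfect triviality.

\begin{lem}\label{monotone}
$\delta(a,b/cB) \leq \delta(a,b/B)$ for all $a,b,c$ and $B$. Consequently, if $a \ind_B b$ and $a \ind_B c$, then $a \ind_B bc$.
\end{lem}

\begin{proof}
Let $\Delta(a,b,c/B) = \delta(a,b/B) - \delta(a,b/cB)$. Expanding in ranks over $B$ shows that $\Delta$ is symmetric in $a,b,c$. We prove that $\Delta \geq 0$, for all $B$ at once, by induction on $\rk(a/B) + \rk(b/B) + \rk(c/B)$.

Suppose that all three ranks are at most 1. If $\Delta < 0$, then $\delta(a,b/B) = 0$ and $\delta(a,b/cB) = 1$. Then $(a,b,c)$ is a triangle, which is impossible.

By symmetry, the remaining case is $\rk(a/B) \geq 2$. By Fact~\ref{rank}(iv) there are $C \supseteq B$ and $d \in \acl(aC)$ with $a \ind_B C$ and $\rk(d/C) = 1$. By extension we may assume that $Cd \ind_{aB} bc$. Then $abc \ind_B C$, so
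\begin{align*}
\Delta(a,b,c/B) \ &= \ \delta(b,c/C) - \delta(b,c/aC) \\
&= \ \Delta(d,b,c/C) + \Delta(a,b,c/dC).
\end{align*}
Both terms are nonnegative by induction. The last assertion follows from~\eqref{chain}.
\end{proof}

\begin{lem}\label{common element}
If $\delta(a,b/B) = 1$, then $\acl(aB) \cap \acl(bB)$ contains an element of rank 1 over $B$.
\end{lem}

\begin{proof}
Call two realizations $a'b'$ and $a''b''$ of $\tp(ab/B)$ equivalent if $\delta(a',b'/BC) = \delta(a'',b''/BC)$ for every finite $C$. This relation is $B$-invariant, hence $B$-definable by $\omega$-categoricity. Let $e$ be a code for the class of $ab$.

Suppose that $e \notin \acl(aB)$. Let $n = \rk(a/B)$, and let $b_0e_0, \ldots, b_ne_n$ be realizations of $\tp(be/aB)$ which are independent over $aB$. The $e_i$ are then distinct. If the $b_i$ were pairwise independent over $B$, they would be independent over $B$ by Lemma~\ref{monotone}. That would give $\delta(a, b_0 \ldots b_n/B) = n+1 > \rk(a/B)$. So $b_i \nind_B b_j$ for some $i \neq j$, and
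\[
\delta(a,b_j/b_iB) \ = \ \rk(b_j/b_iB) - \rk(b_j/aB) \ < \ \delta(a,b_j/B) \ = \ 1.
\]
Thus $\delta(a,b_j/b_iB) = 0$, and likewise $\delta(a,b_i/b_jB) = 0$. By Lemma~\ref{monotone} both equalities persist when any $C$ is added to $B$. Now~\eqref{chain} gives
\[
\delta(a,b_i/BC) \ = \ \delta(a,b_ib_j/BC) \ = \ \delta(a,b_j/BC)
\]
for all $C$. So $e_i = e_j$, a contradiction. Hence $e \in \acl(aB)$, and by symmetry $e \in \acl(bB)$. In particular $\rk(e/B) \leq \delta(a,b/B) = 1$.

Finally, take $a'b' \equiv_{eB} ab$ with $a'b' \ind_{eB} ab$. The two pairs are equivalent, so $\delta(a,b/a'B) = \delta(a',b'/a'B) = 0$. If $e$ were in $\acl(B)$, we would have $a' \ind_B ab$ and hence $\delta(a,b/a'B) = 1$. So $\rk(e/B) = 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{distributive}]
If $a \notin \acl(B)$ and $C, c$ are as in Fact~\ref{rank}(iv), then $\delta(a,Cc/B) = 1$. So by Lemma~\ref{common element}, $\acl(aB)$ contains an element of rank 1 over $B$. Repeating this, we find $a_1, \ldots, a_n$ such that $\acl(aB) = \acl(a_1 \ldots a_n B)$ and $\rk(a_i/a_1 \ldots a_{i-1}B) = 1$ for all $i$.

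As $i$ grows, $\delta(a_1 \ldots a_i, b/B)$ increases in steps of at most 1. So if $a \nind_B b$, it takes the value 1, and Lemma~\ref{common element} gives
\begin{equation}\label{meet}
a \nind_B b \ \Longrightarrow \ \acl(aB) \cap \acl(bB) \neq \acl(B).
\end{equation}
Let $d \in \acl(a) \cap \acl(b)$ have maximal rank. Then $\acl(d) = \acl(a) \cap \acl(b)$, and $a \ind_d b$ by~\eqref{meet}. If $d \in \acl(B)$, then Lemma~\ref{monotone} gives $a \ind_B b$. Conversely, $\delta(a,b/B) \geq \rk(d/B)$. This proves~\eqref{criterion}.

Now let $X, Y, Z$ be closed and let $e \in X \cap \acl(YZ)$. Say $e \in \acl(yz)$ with $y \in Y$ and $z \in Z$. Let $d$ and $d'$ generate the closed sets $\acl(e) \cap \acl(y)$ and $\acl(e) \cap \acl(z)$. By~\eqref{criterion}, $e \ind_{dd'} y$ and $e \ind_{dd'} z$. Hence $e \ind_{dd'} yz$, and so
\[
e \in \acl(dd') \subseteq \acl\big((X \cap Y)(X \cap Z)\big).
\]
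Thus $T$ is distributive.
\end{proof}

\subsection{Binary simple theories}

The first part of the next lemma is a known consequence of the independence theorem (compare \cite[Corollary~6]{Kop16}). We include its proof since we do not assume $\omega$-categoricity.

\begin{lem}\label{simple case}
Let $T$ be binary and simple.
\begin{itemize}
\item[(i)] If small tuples $x,y,z$ are pairwise independent over a small set $B$, then $x \ind_B yz$.
\item[(ii)] If $T$ is supersimple of finite SU-rank, then it is 1-based.
\item[(iii)] If $T$ is 1-based, then it is distributive and~\eqref{criterion} holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) Replace $x$ by a real tuple $x'$ with $x \subseteq \dcl(x')$ and $x' \ind_{Bx} yz$. This preserves pairwise independence. Do the same for $y$ and for $z$. Then replace $B$ by a model which contains it and is independent from $xyz$ over $B$. By the independence theorem there is $x^* \ind_B yz$ with $x^* \equiv_{By} x$ and $x^* \equiv_{Bz} x$. Binarity gives $x^* \equiv_{Byz} x$.

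(ii) By (i), all pregeometries of SU-rank 1 are trivial, so Fact~\ref{HKP} applies.

(iii) Let $X \subseteq Z$ and $Y$ be closed. From $Y \ind_{Y \cap Z} Z$ we get $XY \ind_{X(Y \cap Z)} Z$. Hence $\acl(XY) \cap Z = \acl(X(Y \cap Z))$, so the lattice of closed sets is modular. A modular lattice which is not distributive has three distinct elements with a common pairwise meet and a common pairwise join \cite{Bir}. By 1-basedness these would be pairwise independent over the meet, contradicting (i). So $T$ is distributive.

By 1-basedness, $a \ind_B b$ holds if and only if $\acl(aB) \cap \acl(bB) = \acl(B)$. By distributivity, this intersection is the join of $\acl(a) \cap \acl(b)$ and $\acl(B)$. This gives~\eqref{criterion}.
\end{proof}

\section{The main technical lemmas}\label{Technical}

\noindent
In this section $T$ is any binary distributive theory. No rank or independence relation is used. We show that an automorphism which fixes a real element cannot permute its coordinates. The first lemma says that such a permutation could also be carried out while fixing further elements.

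\begin{lem}\label{moving}
Let $a \in M$, let $Z \subseteq X \subseteq \acl(a)$ be closed, and let $g \in \Aut(\mcM/a)$ satisfy $g(Z) = Z$. Let $B \subseteq M$ be finite, with $\acl(a) \cap \acl(b) \subseteq Z$ for all $b \in B$. Then there is $h \in \Aut(\mcM/aB)$ with $h(X) = g(X)$.
\end{lem}

\begin{proof}
Let $B^* = B \cup g^{-1}(B)$. Then $\acl(a) \cap \acl(b) \subseteq Z$ for all $b \in B^*$. By distributivity, $\acl(a) \cap \acl(XB^*) = X$. So Fact~\ref{separation} gives $a'$ with
\[
a' \equiv_{XB^*} a \quad \text{and} \quad \acl(a) \cap \acl(a') = X.
\]
Let $a'' = g(a')$. Then $aa'' \equiv aa'$ and $\acl(a) \cap \acl(a'') = g(X)$. For every $b \in B$,
\[
(a'', b) \ \equiv \ (a', g^{-1}(b)) \ \equiv \ (a, g^{-1}(b)) \ \equiv \ (a,b) \ \equiv \ (a',b).
\]
As $T$ is binary, some $h \in \Aut(\mcM/aB)$ takes $a'$ to $a''$. It takes $\acl(a) \cap \acl(a')$ to $\acl(a) \cap \acl(a'')$.
\end{proof}

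\begin{rem}
The next proof is modelled on the 2-subsets of a set, as is the proof of \cite[Lemma~4.2]{Kop}. Take $a = \{0,1\}$, $b = \{1,2\}$ and $e = \{2,3\}$. The transposition of 0 and 1 fixes $a$ and $e$, and it moves $b$ to $b' = \{0,2\}$. The triples $abb'$ and $ebb'$ agree on pairs, but only the second has a common point. We obtain $b'$ from an automorphism given by Lemma~\ref{moving}, so no types have to be amalgamated.
\end{rem}

\begin{lem}\label{rigid}
If $b \in M$ and $c \in \acl(b)$, then $\acl(c)$ is invariant under $\Aut(\mcM/b)$.
\end{lem}

\begin{proof}
Suppose not. The set $\acl(c)$ has finitely many images under $\Aut(\mcM/b)$. Among the intersections of such images, let $X$ be a minimal one which is not invariant. Choose $g \in \Aut(\mcM/b)$ with $Y := g(X) \neq X$, and let $Z = X \cap Y$. Since $X$ has a finite orbit, $X \not\subseteq Y$. So $Z \neq X$, and minimality gives $g(Z) = Z$.

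We apply Fact~\ref{separation} three times. First, there is an automorphism $f$ which fixes $X$ pointwise and is such that $a := f(b)$ satisfies
\begin{equation}\label{ab}
\acl(a) \cap \acl(b) = X.
\end{equation}
The automorphism $g_1 = fgf^{-1}$ fixes $a$ and preserves $Z$. Also $g_1(X) = f(Y) \neq X$.

Secondly, choose $e \equiv_{\acl(b)} g(a)$ with $\acl(e) \cap \acl(a) \subseteq \acl(b)$. By~\eqref{ab},
\begin{equation}\label{eb}
eb \equiv ab, \qquad \acl(e) \cap \acl(b) = Y, \qquad \acl(e) \cap \acl(a) \subseteq Z.
\end{equation}
Thirdly, choose $e' \equiv_Y e$ with $\acl(e') \cap \acl(ae) = Y$. Then
\begin{equation}\label{ee}
\acl(e') \cap \acl(e) = Y, \qquad \acl(e') \cap \acl(a) \subseteq Y \cap \acl(a) = Z.
\end{equation}

Apply Lemma~\ref{moving} to $a$, $g_1$ and $B = \{e,e'\}$. We get an automorphism $h$ which fixes $a$, $e$ and $e'$ and satisfies $h(X) \neq X$. By~\eqref{ee}, $h(Y) = Y$. Let $b' = h(b)$. Applying $h$ to~\eqref{ab} and~\eqref{eb} gives
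\begin{equation}\label{bprime}
eb' \equiv ab', \qquad \acl(a) \cap \acl(b') = h(X), \qquad \acl(e) \cap \acl(b') = Y.
\end{equation}
Since $ab \equiv eb$, $ab' \equiv eb'$ and $T$ is binary, some automorphism fixes $b$ and $b'$ and takes $a$ to $e$. By~\eqref{ab} and~\eqref{eb} it maps $X$ onto $Y$. By~\eqref{bprime} it also maps $h(X)$ onto $Y$. This contradicts $h(X) \neq X$.
\end{proof}

\section{Coordinatization by equivalence relations}\label{Equivalence}

\begin{theor}\label{main}
Every binary homogeneous structure satisfies statements (a)--(d) of the introduction.
\end{theor}

\begin{theor}\label{infinite}
Let $T$ be a binary simple theory in a vocabulary of any size.
\begin{itemize}
\item[(i)] If $T$ is 1-based, then (b) holds, and every imaginary is interalgebraic with a finite tuple of classes of relations in $\mbR$.
\item[(ii)] If $T$ is supersimple of finite SU-rank, then (a), (b) and (d) hold, with SU-rank for $\rk$.
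\end{itemize}
\end{theor}

\noindent
The proof also gives the following. For homogeneous structures, it removes simplicity and trivial dependence from \cite[Corollary~5.3]{Kop}.

\begin{cor}\label{four}
Suppose that a homogeneous structure of finite rank, in any arity, fails one of (a)--(d). Then it contains two 4-tuples which have different types although corresponding pairs have the same type.
\end{cor}

\begin{lem}\label{class}
Let $T$ be binary and distributive, let $a \in M$ and let $c \in \acl(a)$. Then $\acl(c) = \acl(a_R)$ for some $R \in \mbR$.
\end{lem}

\begin{proof}
Let $d$ be a code for the finite set of conjugates of $c$ over $a$. By Lemma~\ref{rigid} these conjugates lie in $\acl(c)$, so $\acl(d) = \acl(c)$. We have $d = f(a)$ for some $\es$-definable function $f$ on a $\es$-definable set $D \subseteq M$. Let the classes of $R$ be the fibres of $f$, together with $M \setminus D$ if this set is nonempty. Then $a_R$ and $d$ are interdefinable.
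\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{infinite}]
In all cases $T$ is distributive and satisfies~\eqref{criterion}. This follows from Fact~\ref{finite rank} and Proposition~\ref{distributive}, or from Lemma~\ref{simple case}. So Lemma~\ref{class} applies.

(b) By~\eqref{criterion}, $a \nind_{\bar{c}} \bar{b}$ if and only if some element of $\acl(a) \cap \acl(\bar{b})$ is outside $\acl(\bar{c})$. By Lemma~\ref{class} this element can be taken to be of the form $a_R$.

(d) Let $e$ be an imaginary, and choose real $a_1, \ldots, a_n$ with $e \in \dcl(a_1 \ldots a_n)$. By distributivity, $\acl(e)$ is the join of the sets $\acl(e) \cap \acl(a_i)$. So $e$ is interalgebraic with a tuple $(c_1, \ldots, c_n)$ where $c_i \in \acl(a_i)$. By Lemma~\ref{class}, each $c_i$ can be replaced by a class of $a_i$. This completes the proof of Theorem~\ref{infinite}(i).

From now on the rank is finite. A closed subset of $\acl(a)$ is generated by any of its elements of maximal rank, so it has the form $\acl(a_R)$. In particular $\acl(a) \cap \acl(\bar{d}) = \acl(a_R)$ for some $R \in \mbR$, and then $a \ind_{a_R} \bar{d}$ by~\eqref{criterion}.

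(a) By Fact~\ref{rank}(iv), or by the definition of SU-rank and supersimplicity, there are finite sets $B_1 \subseteq \ldots \subseteq B_k$ with $\rk(a/B_i) = k-i$. Choose $S_i \in \mbR$ with $\acl(a_{S_i}) = \acl(a) \cap \acl(B_i)$, and let $R_i = S_1 \cap \ldots \cap S_i$. The class $a_{R_i}$ is interdefinable with $(a_{S_1}, \ldots, a_{S_i})$, so $\acl(a_{R_i}) = \acl(a) \cap \acl(B_i)$. By~\eqref{criterion},
\[
\rk(a/a_{R_i}) = \rk(a/B_i) = k-i.
\]
The same relations serve for every realization of $\tp(a)$.

(c) Here $T$ is $\omega$-categorical. Choose $S \in \mbR$ such that $X := \acl(a) \cap \acl(b)$ equals $\acl(a_S)$. Let $R(x,y)$ mean that $\acl(x_S) = \acl(y_S)$. This equivalence relation is invariant, hence $\es$-definable. An automorphism exchanging $a$ and $b$ preserves $X$. So $\acl(b_S) = X$, and $R(a,b)$ holds.

Since $S \subseteq R$, we have $a_R \in \dcl(a_S)$. Conversely, all conjugates of $a_S$ over $a_R$ lie in $X$, which has only finitely many elements of each sort. Thus $\acl(a_R) = X$. If $a \nind_{\bar{c}} b$, then~\eqref{criterion} gives $a_R \in \acl(b) \setminus \acl(\bar{c})$.
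\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
Proposition~\ref{distributive} holds in every arity. After it, binarity was used only twice: for 4-tuples in Lemma~\ref{moving}, which was applied with $|B| \leq 2$, and for triples in Lemma~\ref{rigid}.
\end{proof}

\section{Examples}\label{Examples}

\noindent
Section~\ref{ternary examples} proves part (f) of the main results. Section~\ref{other examples} shows that the hypotheses of Theorem~\ref{infinite} cannot be omitted.

\subsection{Primitive ternary structures of every finite rank}\label{ternary examples}

\begin{theor}\label{ternary}
Let $\Gamma$ be a transitive permutation group on $\{1, \ldots, k\}$, where $k \geq 2$. There is a ternary homogeneous structure $\mcM$ such that:
\begin{itemize}
\item[(i)] $\mcM$ is supersimple of SU-rank $k$. Each $a \in M$ is interalgebraic with $k$ independent imaginaries of SU-rank 1, and $\Aut(\mcM/a)$ permutes these as $\Gamma$.
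\item[(ii)] $\acl(\es) = \dcl(\es)$ in $\mcM\meq$.
\item[(iii)] $\mcM$ is primitive.
\end{itemize}
\end{theor}

\noindent
The elements of $\mcM$ will be the copies of a finite structure $\mcC$ in a structure $\mcN$ of rank 1. We arrange that $\mcC$ has many symmetries but that a pair of distinct copies of $\mcC$ has none. We need a standard group-theoretic lemma.

\begin{lem}\label{group}
There are a finite group $G$ and a surjective homomorphism $G \to \Gamma$ whose kernel contains every element of $G$ of prime order.
\end{lem}

\begin{proof}
Write $\Gamma = F/H$ with $F$ free of finite rank. Let $H_0$ be generated by the commutators and the $|\Gamma|$th powers of elements of $H$. Then $H_0$ is normal in $F$. Since $H$ is finitely generated, $G = F/H_0$ is finite.

Suppose that $f \in F \setminus H$ and $f^p \in H_0$, where $p$ is prime. Then $p$ divides $|\Gamma|$. The group $F_1 = \langle f \rangle H$ maps onto $\mathbb{Z}/p\mathbb{Z}$ with kernel $H$ and $f \mapsto 1$. As $F_1$ is free, this map lifts to $\psi : F_1 \to \mathbb{Z}/p^2\mathbb{Z}$. Now $\psi(H) \subseteq p\mathbb{Z}/p^2\mathbb{Z}$, so $\psi(H_0) = 0$. But $\psi(f^p) = p \neq 0$, a contradiction.
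\end{proof}

Fix such a group $G$. It acts on $\{1, \ldots, k\}$ through $\Gamma$. Let $G_1$ be the stabilizer of 1. Take binary relation symbols $E$ and $Q_g$ ($g \in G$) and a ternary symbol $S$. Let $\mbK$ be the class of finite structures with the following properties.
\begin{itemize}
\item $E$ is an equivalence relation whose classes, called {\em blocks}, have size $|G_1|$.
\item Each $Q_g$ holds only between elements of different blocks.
\item $S$ is symmetric and holds only of elements from three different blocks. We view $S$ as a set of 3-element sets.
\item A union of three blocks contains at most one member of $S$.
\item A union of $k+1$ blocks contains at least one member of $S$.
\end{itemize}

Two members of $\mbK$ can be amalgamated disjointly over a common union of blocks. To do so, put one member of $S$ in each triple of blocks that lies in neither structure. Hence Fra\"{\i}ss\'{e}'s construction \cite[Section~7.1]{Hod}, applied to unions of blocks, gives a countable $\omega$-categorical structure $\mcN$. Its finite unions of blocks are, up to isomorphism, the members of $\mbK$, and every isomorphism between two of them extends to an automorphism. By disjoint amalgamation, the only blocks algebraic over a set $A \subseteq N$ are those that meet $A$.

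\begin{lem}\label{N}
$\mcN$ is supersimple of SU-rank 1, and $\acl(\es) = \dcl(\es)$ in $\mcN\meq$.
\end{lem}

\begin{proof}
Let $A_1, A_2, A_3$ be finite unions of blocks, any two of which intersect in $A_0$. Suppose that compatible structures in $\mbK$ are given on the three sets $A_i \cup A_j$. Put one member of $S$ in each triple of blocks which has one block in each $A_i \setminus A_0$. The result is in $\mbK$, because any $k+1$ blocks either include such a triple or lie in some $A_i \cup A_j$.

Call $A$ and $B$ independent over $C$ if every block that meets both $A$ and $B$ also meets $C$. This relation is invariant, symmetric and transitive, and it has finite and local character. It has extension by disjoint amalgamation. By the first paragraph and compactness, it satisfies the independence theorem over all unions of blocks, including $\es$. By the Kim--Pillay theorem \cite{KP}, $\mcN$ is simple and this relation is nondividing. So the SU-rank is 1.

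Let $f(\bar{x}) \in \acl(\es)$, where $f$ is $\es$-definable and $\bar{x}$ enumerates a union of blocks. The type $p$ of $\bar{x}$ has infinitely many pairwise disjoint realizations, and $f$ agrees on two of them. Let $q$ be the type of that pair. If $\bar{y}$ and $\bar{y}'$ are any disjoint realizations of $p$, the independence theorem gives $\bar{z}$ with $q(\bar{y},\bar{z})$ and $q(\bar{y}',\bar{z})$. So $f(\bar{y}) = f(\bar{y}')$. Any two realizations of $p$ are disjoint from a third, so $f$ is constant on $p$. Thus $f(\bar{x}) \in \dcl(\es)$.
\end{proof}

Let $\mcC$ have universe $G$, with the left cosets of $G_1$ as blocks. Let $S$ be empty, and let $Q_g(x,y)$ hold when $x$ and $y$ are in different blocks and $y = xg$. There are only $k$ blocks, so $\mcC \in \mbK$. Left translations are automorphisms of $\mcC$. There are no others: an automorphism fixing a point fixes everything outside the block of that point, and hence everything, as $k \geq 2$. So $\Aut(\mcC) \cong G$, and this group permutes the blocks as $\Gamma$.

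Let $M$ be the set of substructures of $\mcN$ that are isomorphic to $\mcC$. Let $\mcM$ be the structure on $M$ with one relation for each orbit of $\Aut(\mcN)$ on $M^3$.

\begin{lem}\label{pairs}
Let $a, b \in M$ be distinct. If $\sigma \in \Aut(\mcN)$ preserves both $a$ and $b$, then it fixes $a \cup b$ pointwise.
\end{lem}

\begin{proof}
Suppose not. Passing to a power of $\sigma$, we may assume that its restriction to $a \cup b$ has prime order. By Lemma~\ref{group}, $\sigma$ then preserves every block of $a$ and of $b$. By symmetry we may assume that $\sigma$ is not the identity on $a$. It acts on $a$ as a translation, so it has no fixed point in $a$.

Some block $\beta$ of $b$ is not a block of $a$. The set $a \cup \beta$ consists of $k+1$ blocks, so it contains a member $s$ of $S$. This is the only member of $S$ in the union of the three blocks that it meets. As $\sigma$ preserves each of these blocks, it fixes $s$ pointwise. But $s$ meets $a$, a contradiction.
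\end{proof}

\begin{lem}\label{homogeneous}
Every isomorphism between finite substructures of $\mcM$ is induced by an automorphism of $\mcN$. In particular, $\mcM$ is homogeneous.
\end{lem}

\begin{proof}
Let $a_i \mapsto b_i$ ($1 \leq i \leq n$) be such an isomorphism, where the $a_i$ are distinct. For $n \leq 3$ the claim holds by the definition of $\mcM$, so let $n > 3$. For each 3-element set $I$ of indices, choose $\sigma_I \in \Aut(\mcN)$ with $\sigma_I(a_i) = b_i$ for $i \in I$.

If $I$ and $J$ share two indices $i$ and $j$, then $\sigma_I$ and $\sigma_J$ agree on $a_i \cup a_j$, by Lemma~\ref{pairs}. Any two 3-element sets containing $i$ are joined by a chain of such sets in which neighbours share two indices. So the restriction $\tau_i$ of $\sigma_I$ to $a_i$ is the same for all $I$ containing $i$.

Let $\tau = \bigcup_i \tau_i$. Any three points of $\bigcup_i a_i$ lie in $\bigcup_{i \in I} a_i$ for some $I$, and $\sigma_I$ extends $\tau_i$ for all $i \in I$. Hence $\tau$ is a well-defined isomorphism from $\bigcup_i a_i$ onto $\bigcup_i b_i$. These sets are unions of blocks, so $\tau$ extends to an automorphism of $\mcN$.
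\end{proof}

\begin{proof}[Proof of Theorem~\ref{ternary}]
By Lemma~\ref{homogeneous}, $\mcM$ is a $\es$-definable set in $\mcN\meq$ with its full induced structure. So $\mcM$ is simple. Moreover, $\Aut(\mcM)$ and $\Aut(\mcN)$ have the same orbits on finite tuples from $\mcM\meq$. In particular, algebraic and definable closure in $\mcM\meq$ can be computed in $\mcN\meq$, and (ii) follows from Lemma~\ref{N}.

(i) By disjoint amalgamation, every block is the intersection of two members of $M$. So blocks are imaginaries of $\mcM$. A formula which divides in $\mcM\meq$ also divides in $\mcN\meq$, so blocks have SU-rank 1 in $\mcM\meq$. An element $a \in M$ is interalgebraic with its blocks $\beta_1, \ldots, \beta_k$, none of which is algebraic over the others. Thus $a$ has SU-rank $k$. Every automorphism of the finite structure $a$ extends to $\mcN$, so the stabilizer of $a$ permutes the $\beta_i$ as $\Gamma$.

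(iii) Let $R$ be a $\es$-definable equivalence relation on $M$, and let $a$ and $\beta_i$ be as above. By Proposition~\ref{distributive}, $\acl(a_R)$ is the join of the sets $\acl(a_R) \cap \acl(\beta_i)$. Each of these is $\acl(\es)$ or $\acl(\beta_i)$. Since $\Gamma$ is transitive, the same alternative holds for all $i$.

In the first case $a_R \in \acl(\es) = \dcl(\es)$. As $\Aut(\mcM)$ is transitive on $M$, the relation $R$ is then universal. In the second case, $R(a,b)$ implies that all blocks of $a$ are algebraic over $b$. They are then blocks of $b$, so $a = b$, and $R$ is equality.
\end{proof}

\subsection{Infinite binary vocabularies}\label{other examples}

{\em Simplicity alone does not give (b).} Consider the tree in which every vertex has infinite degree, with a relation for each finite distance. It is well known that its theory is $\omega$-stable and eliminates quantifiers. A $\es$-definable binary relation therefore contains finitely many or cofinitely many distances. It follows that the structure is primitive. Adjacent vertices are dependent and are not algebraic over each other, so (b) fails.

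\smallskip
{\em Finite thorn-rank alone does not give (a).} On $\mathbb{Q}^2$ take the binary relations
\[
\|x-y\|_\infty \leq n \ \wedge \ x_j \leq y_j + i \qquad (n \geq 1, \ i \in \mathbb{Z}, \ j = 1,2).
\]
In an $\omega$-saturated model of the theory, the relation of being at finite distance has infinitely many classes. Each class is a product $L_1 \times L_2$, with the relations interpreted as above. Here $L_j = \mathbb{Z} \times D_j$ is ordered lexicographically, $D_j$ is a dense order with a least element and no greatest element, and integers are added in the first component.

A finite partial isomorphism between such models extends to any new point. If the class of the point meets the domain, use density in each of the two coordinates. Otherwise, send the point into an unused class. So the theory is binary.

Its thorn-rank is at most 2, since the structure is definable on a set of dimension 2 in the o-minimal structure $(\mathbb{Q},<,+,1)$. The rank is at least 2, since a unit square is definably partitioned into infinitely many horizontal segments.

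A $\es$-definable equivalence relation on $\mathbb{Q}^2$ is invariant under translations, so the class of $0$ is a subgroup. By quantifier elimination this subgroup is bounded or has bounded complement. Hence it is $\{0\}$ or $\mathbb{Q}^2$. The structure is thus primitive of rank 2, and (a) fails.

\end{document}
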